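\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tC}{\widetilde C}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{Rational component branches of modular towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

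\begin{abstract}
We disprove Fried's conjecture that every component branch of a modular tower defined over a number field carries g-$p'$ cusps. When each conjugacy class occurs often enough, we determine exactly which components lie under a branch defined over a given number field.
\end{abstract}

\section{Introduction}

The modular curves $Y_1(p^{k+1})$ form a tower of geometrically irreducible curves over $\Q$. In 1995 Fried \cite{F1} viewed them as moduli spaces of dihedral covers of the line and attached similar towers to other finite groups. The levels of such a modular tower are in general reducible, and the fields of definition of their components may grow with the level. So the first arithmetic problem about a modular tower is to find the sequences of components that are defined over one number field. Only these matter for the main conjecture of the subject, which says that high levels have no points over a given number field (see \cite{BF}, \cite{F2}; the case of four branch points is a theorem of Cadoret and Tamagawa \cite{CT}).

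Let $G$ be a finite group, $p$ a prime, and $C$ a union of conjugacy classes of non-trivial $p'$-elements that generates $G$. Let $\tG\longrightarrow G$ be the universal $p$-Frattini cover and $P$ its kernel. Put $P_0=P$, $P_{k+1}=\Phi(P_k)$ and $G_k=\tG/P_k$. Each class in $C$ lifts to a unique class of $p'$-elements of $G_k$. Give every class a positive multiplicity. Level $k$ of the \emph{modular tower} is the Hurwitz space of connected $G_k$-covers of the line whose inertia classes have these multiplicities. Its geometric components correspond to the orbits of the braid group on generating tuples $(g_1,\ldots,g_r)$ of this type with $g_1\cdots g_r=1$, taken up to conjugation. A \emph{component branch} is a sequence of components, one at each level, each lying over the previous one. It is \emph{defined over} a number field $K$ if all its members are.

Call a tuple a \emph{g-$p'$ tuple} if it can be reduced to $(1)$ by steps of the following kind: choose consecutive entries that generate a $p'$-group and replace them by their product. A component \emph{has a g-$p'$ cusp} if its braid orbit contains such a tuple. For $r=4$ this means that $\langle g_2,g_3\rangle$ and $\langle g_1,g_4\rangle$ are $p'$-groups for some tuple of the orbit. The basic examples are the Harbater--Mumford tuples $(g_1,g_1^{-1},\ldots,g_s,g_s^{-1})$. Fried \cite{F1} and D\`ebes and Emsalem \cite{DE} used the degenerate covers attached to them to construct towers of components over $\Q$. More generally, a g-$p'$ tuple lifts to g-$p'$ tuples at all levels by the Schur--Zassenhaus theorem. Fried conjectured that there is no other source of branches over number fields.

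\begin{conj}\cite[Conjecture 1.5]{F2}\label{fried}
Every component branch defined over a number field is given by a projective sequence of g-$p'$ cusps. In particular, its component at level $0$ has a g-$p'$ cusp.
\end{conj}

We first show that the conjecture fails for Frobenius groups, already with four branch points.

\begin{theo}\label{four}
Let $p\equiv 1 \pmod 5$, let $\zeta\in\F_p^\times$ have order $5$, and let $G=\F_p\rtimes\langle\zeta\rangle$. Take the class of $\zeta$ three times and the class of $\zeta^2$ once. Then every level of the modular tower is geometrically irreducible, so the levels form a component branch defined over $\Q(\mu_5)$. It has no g-$p'$ cusp.
\end{theo}

In this example $P$ is procyclic and the classes are not permuted by $\Gal(\Q)$. One might therefore hope to keep the conjecture for simple groups, or for branches over $\Q$. Our main result shows that with many branch points the existence of rational branches is governed by a different condition.

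In a central extension of $G$ by a finite $p$-group, each element of $C$ has a unique lift of order prime to $p$. We call a component of level $0$ \emph{unobstructed} if, in every such extension, the lifts of the entries of its tuples have product $1$. The role of central extensions in lifting tuples from one level to the next was established by Fried and Weigel (see \cite{F2}, \cite{We}).

\begin{theo}\label{criterion}
There is a number $n_0=n_0(G,p,C)$ with the following property. Suppose every class in $C$ has multiplicity at least $n_0$, and let $\calH$ be a component of level $0$ defined over a number field $K$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\calH$ lies under a component branch defined over $K$;
\item $\calH$ lies under a component branch;
\item $\calH$ is unobstructed.
\end{enumerate}
\end{theo}

For a single finite group, the components with large multiplicities and their fields of definition are described by the theorem of Conway--Parker and Fried--V\"olklein \cite{FV}, in the form due to Ellenberg, Venkatesh and Westerland (see \cite{Wo}). The bound in that theorem depends on the group, so it gives no control of a whole tower, where the number of branch points stays fixed while the group grows. In Theorem \ref{criterion} one bound serves all levels.

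The criterion yields counterexamples over $\Q$ with $G$ simple.

\begin{theo}\label{rational}
Let $p$ be an odd prime and $q\geq 5$ a prime with $p\mid q^2-1$. Let $G=\PSL_2(q)$ and give both classes of elements of order $q$ the multiplicity $n$. For all large $n$ there is a component branch defined over $\Q$ whose component at level $0$ has no g-$p'$ cusp.
\end{theo}

The smallest case is $G=A_5$, $p=3$. A counterexample with $p=2$, over a number field, is given in Remark \ref{two}. Thus Conjecture \ref{fried} fails for every prime. The bound $n_0$ comes from a Baire category argument and is not explicit, and we do not decide whether there is a counterexample over $\Q$ with four branch points.

To prove Theorem \ref{criterion} we form a group from the braid orbits of tuples in $\tG$ itself. We then allow all $p'$-elements as entries. This makes available the tuples in the Sylow subgroups for primes other than $p$, which lift to $\tG$ and whose Galois conjugates stay in the same finite subgroups. A comparison of the two sets of entries brings this information back to $C$.

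Throughout, $\Gal(K)$ is the absolute Galois group of $K$, $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. For an element $t$ of finite order, $t_\ell$ is its $\ell$-part. Generation in $\tG$ is topological unless we call it abstract.

\section{Four branch points}

We use the action of the braid group on tuples in which a generator replaces two adjacent entries $(a,b)$ by $(b,a^b)$. The matrices in the first lemma give the reduced Burau representation on three strings.

\begin{lemma}\label{burau}
Let $p\equiv 1\pmod 5$ and let $\tau\in\Z_p^\times$ have order $5$. The closed subgroup of $\GL_2(\Z_p)$ generated by
$$A=\begin{pmatrix}-\tau&0\\ \tau&1\end{pmatrix},\qquad B=\begin{pmatrix}1&1\\0&-\tau\end{pmatrix}$$
contains $\SL_2(\Z_p)$.
\end{lemma}

\begin{proof}
Reduce modulo $p$. Both matrices have eigenvalues $1$ and $-\tau$, so both have projective order $10$. The eigenlines of $A$ are spanned by $(0,1)$ and $(1+\tau,-\tau)$, and those of $B$ by $(1,0)$ and $(1,-1-\tau)$. Since $1+\tau+\tau^2\neq 0$, there is no common eigenline. Hence $\langle A,B\rangle$ lies neither in a Borel subgroup nor in the normalizer of a Cartan subgroup. Its projective image has an element of order $10$, so it is not $A_4$, $S_4$ or $A_5$. By Dickson's classification $\langle A,B\rangle$ contains $\SL_2(\F_p)$.

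It follows that the closed commutator subgroup of the original group is a subgroup of $\SL_2(\Z_p)$ that maps onto $\SL_2(\F_p)$. For $p\geq 5$ such a subgroup is all of $\SL_2(\Z_p)$ by \cite[IV.3.4, Lemma 3]{Ser}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Lift $\zeta$ to a fifth root of unity in $\Z_p$. Then $\tG=\Z_p\rtimes\langle\zeta\rangle$, and $G_k$ is the group of affine maps of $\Z/p^{k+1}$ with multiplier in $\langle\zeta\rangle$. A map with multiplier different from $1$ has order $5$. It has exactly one fixed point, and its conjugacy class is determined by the multiplier.

Every braid orbit contains a tuple whose multipliers are $\zeta,\zeta,\zeta,\zeta^2$ in this order. Such a tuple is determined by the fixed points $z_1,z_2,z_3$ of its first three entries. Up to conjugation by translations it is determined by $(u,v)=(z_1-z_2,z_2-z_3)$, and it generates $G_k$ if and only if $(u,v)\not\equiv(0,0) \pmod p$.

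Put $\tau=\zeta^{-1}$. A braid generator changes the fixed points $(z,z')$ of two adjacent entries with multiplier $\zeta$ to $(z',z'+\tau(z-z'))$. So the first two generators act on $(u,v)$ by $A$ and $B$. By Lemma \ref{burau} they generate a group that is transitive on the vectors that are non-zero modulo $p$. Hence each level has one component. It is defined over $\Q(\mu_5)$, because $\Gal(\Q(\mu_5))$ preserves the inertia classes.

Suppose that a tuple of level $0$ is a g-$p'$ tuple. A product of one, two or three of its entries has multiplier different from $1$. A non-trivial $p'$-subgroup of $G$ has order $5$ and fixes a point. So, by induction, at each step of the reduction all the original entries that have been merged together have a common fixed point. After the last step all four entries have one, and they do not generate $G$. This is a contradiction.
\end{proof}

\section{Braid orbits in the Frattini cover}

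From now on $G$, $p$ and $C$ are arbitrary. We use the following properties of $\tG$ (see \cite{F1} or \cite[Chapter 22]{FJ}). The kernel $P$ is a finitely generated pro-$p$ group contained in $\Phi(\tG)$, and the map $\tG\longrightarrow G$ lifts to every extension of $G$ by a finite $p$-group.

By the Schur--Zassenhaus theorem every $p'$-subgroup of $G$ lifts isomorphically to $\tG$, and any two lifts are conjugate under $P$. This has two consequences. The classes of elements of $\tG$ of finite order prime to $p$ correspond bijectively to the classes of $p'$-elements of $G$. Moreover, if we identify a finite $p'$-subgroup $Q$ of $\tG$ with its image, then every conjugation by an element of $G$ between subgroups of $Q$ is also induced by an element of $\tG$.

Let $D$ be the set of all non-trivial elements of $\tG$ of finite order prime to $p$, and let $\tC\subseteq D$ consist of those that lie over $C$.

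\begin{lemma}\label{generation}
The set $\tC$ generates $\tG$ as an abstract group.
\end{lemma}

\begin{proof}
The abstract subgroup $W$ generated by $\tC$ is normal, and it is dense because $P\leq\Phi(\tG)$. So it contains generators $y_1,\ldots,y_d$ of $P$. Every element of the closed commutator subgroup $P'$ has the form $[x_1,y_1]\cdots[x_d,y_d]$ with $x_i\in P$ (see the proof of \cite[Proposition 1.19]{DDMS}). Hence $P'\leq W$.

Choose generators $t_1,\ldots,t_m\in\tC$ of $\tG$, and let $N/P'=\sum_i(t_i-1)(P/P')$. Then $N$ is a closed normal subgroup contained in $W$. The centre of $\tG/N$ contains $P/N$, so the derived subgroup of $\tG/N$ is finite. As $\tG/N$ is generated by finitely many elements of finite order, it is finite. Thus $W$ is open and dense.
\end{proof}

\begin{df}\label{monoid}
Let $S$ be $\tC$, $D$, or a conjugation invariant set of non-trivial elements of a finite group. Two tuples with entries in $S$ are \emph{equivalent} if their images in every finite quotient of the ambient group lie in the same braid orbit. An equivalence class will be called a \emph{word}. The words form a monoid $M(S)$ under concatenation.

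For a word $x$, let $\pi(x)$ be the product of its entries and $\deg x$ the vector of multiplicities of the conjugacy classes among them. Put $M_1(S)=\pi^{-1}(1)$. We write $x^g$ for the word obtained by conjugating all entries by $g$, and we call $x$ \emph{generating} if its entries generate the ambient group.
\end{df}

Note that an equivalence class is a closed set of tuples. For finite groups the next lemma is standard (cf. the appendix of \cite{FV}).

\begin{lemma}\label{moves}
Let $x,y\in M(S)$.
\begin{enumerate}[(i)]
\item We have $xy=yx^{\pi(y)}$. In particular, $M_1(S)$ is central in $M(S)$.
\item If $\pi(x)=1$ and $y$ is generating, then $x^gy=xy$ for all $g$.
\item If $\pi(x)=1$ and $x$ is generating, then $x^g=x$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the ambient group is finite. For (i), move the entries of $y$ to the left one at a time.

If $y=y'(t)y''$ and $\pi(x)=1$, then
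$$x^gy=y'x^g(t)y''=y'(t)x^{gt}y''=x^{gt}y$$
for every $g$. This gives (ii).

If $x=(t)x'$ and $\pi(x)=1$, then (i) gives first $x=x'(t)$ and then $x'(t)=(t)x'^{\,t}=x^t$. So $x$ is unchanged by cyclic shifts, and hence by conjugation by any of its entries. This gives (iii).
\end{proof}

By (iii) and compactness, the component branches are exactly the generating words in $M_1(\tC)$ of the prescribed degree.

For $t\in S$ of order $n$, let $e_t=(t,\ldots,t)$ with $n$ entries. Let $U(S)$ be obtained from $M(S)$ by inverting the central submonoid $M_1(S)$. It is a group, since each $(t)$ divides $e_t$. Writing $[x]$ for the class of a word $x$, we have $[x]=[y]$ if and only if $xm=ym$ for some $m\in M_1(S)$. We omit the brackets for one-letter words.

The maps $\pi$ and $\deg$ extend to $U(S)$. The kernel $U_1(S)$ of $\pi$ is central, and it is the group of fractions of $M_1(S)$. By Lemma \ref{moves}(i), the action of $\pi(u)$ on $U(S)$ is conjugation by $u$. Thus, by Lemma \ref{generation}, $U(\tC)$ and $U(D)$ are central extensions of the abstract group $\tG$, and $\tG$ acts trivially on $U_1(\tC)$ and $U_1(D)$. Similarly, $U(C)$ is a central extension of $G$. It is the group of Ellenberg, Venkatesh and Westerland \cite{Wo}. There are natural homomorphisms
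$$\iota:U(\tC)\longrightarrow U(D),\qquad \rho:U(\tC)\longrightarrow U(C).$$

For commuting elements $a,b\in\tG$, let $\{a,b\}\in U_1(\tC)$ be the commutator of any lifts of $a$ and $b$ to $U(\tC)$. It is multiplicative in each variable and invariant under simultaneous conjugation. If $t\in\tC$, then $\{t,c\}=1$ for all $c$ commuting with $t$, because $(t)^c=(t)$.

\begin{prop}\label{comparison}
The kernel of $\iota$ is the subgroup $T$ generated by the elements $\{t,c\}$ with $t\in D$ and $c\in C_{\tG}(t)$. The image of $\iota$ consists of all elements whose degree is supported on $\tC$.
\end{prop}

\begin{proof}
The group $T$ is central, and $\iota(T)=1$ because $(t)^c=(t)$ in $U(D)$. We construct a homomorphism $s:U(D)\longrightarrow U(\tC)/T$.

Choose a representative $t$ of each of the finitely many classes in $D$. By Lemma \ref{generation} there is a tuple $w_t$ with entries in $\tC$ and product $t$. If $t\in\tC$, take $w_t=(t)$. Put $s(t^g)=[w_t^g]T$. This is well defined, since $[w_t^c]=[w_t]\{t,c\}$ for $c\in C_{\tG}(t)$. Extend $s$ multiplicatively to tuples.

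We claim that $s(x)=s(x')$ for equivalent tuples $x=(x_1,\ldots,x_r)$ and $x'=(x'_1,\ldots,x'_r)$. Let $\Omega$ be the set of sequences $(W_1,\ldots,W_r)$ in which each $W_i$ is a conjugate of one of the tuples $w_t$. It is compact and metrizable. Choose $W\in\Omega$ with $\pi(W_i)=x_i$ for all $i$. A braid move on the products lifts to the move
$$(W_i,W_{i+1})\longmapsto \bigl(W_{i+1},W_i^{\pi(W_{i+1})}\bigr)$$
on $\Omega$, and by Lemma \ref{moves}(i) this does not change the word $W_1\cdots W_r$.

For every $k$ some braid takes $x$ to $x'$ modulo $P_k$. Apply these braids to $W$ and let $W'$ be the limit of a convergent subsequence. Then $\pi(W'_i)=x'_i$, so $[W'_i]T=s(x'_i)$. Since equivalence classes are closed, $W'_1\cdots W'_r$ is equivalent to $W_1\cdots W_r$. The claim follows.

Thus $s$ is a homomorphism on $M(D)$, and so it extends to $U(D)$. As $s\iota$ is the natural projection, $\ker\iota=T$.

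Finally, $z_t=(t)^{-1}\iota[w_t]$ is central in $U(D)$ and is trivial for $t\in\tC$. The endomorphism $\iota s$ multiplies each letter in the class of $t$ by $z_t$. Hence it fixes every element whose degree is supported on $\tC$, and such an element lies in the image of $\iota$.
\end{proof}

\section{The Galois action}

Let $H$ be a finite group. The words of length $r$ in $M_1(H\setminus\{1\})$ are the geometric components of a scheme over $\Q$. This scheme classifies $H$-covers of the line, not necessarily connected, with $r$ finite branch points and a marked point over the unramified point $\infty$ (see \cite{RW}, \cite{Seg}). So $\Gal(\Q)$ acts continuously on these words. On generating words this is the action on the components of the usual Hurwitz space. We need three known properties of it.

\begin{prop}\label{galois}
Let $\sigma\in\Gal(\Q)$ and $x,y\in M_1(H\setminus\{1\})$.
\begin{enumerate}[(i)]
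\item The action of $\sigma$ commutes with homomorphisms of finite groups that kill no entry. In particular, it preserves the subgroup generated by the entries.
\item There is an exponent $a$ prime to $|H|$, depending only on the action of $\sigma$ on roots of unity, such that the classes of the entries of $\sigma(x)$ are the $a$-th powers of those of $x$.
\item We have $\sigma(xy)=\sigma(x)^b\sigma(y)^c$ for some $b,c\in H$.
\end{enumerate}
\end{prop}

Here (i) holds because inducing a cover along a homomorphism is an operation defined over $\Q$, and (ii) is the branch cycle lemma. If $H$ is abelian, (ii) determines $\sigma(x)$. Part (iii) is due to Cau \cite{C} (see also \cite{Seg}). It comes from letting the branch points separate into two clusters. The resulting degenerate cover is glued from a cover in $x$ and a cover in $y$, and its conjugate by $\sigma$ is glued from covers in $\sigma(x)$ and $\sigma(y)$.

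Let $\Sigma$ be the open subgroup of $\Gal(\Q)$ that preserves the set $C$ in the sense of (ii). Passing to the limit over the groups $G_k$, we get actions of $\Sigma$ on $M_1(\tC)$ and $M_1(D)$ with closed stabilizers. By compactness (iii) remains true, with $b,c\in\tG$. Together with Lemma \ref{moves} it gives
\begin{equation}\label{product}
\sigma(xy)=\sigma(x)\sigma(y)\quad\text{whenever $x$ is generating.}
\end{equation}
Since conjugation is trivial on the groups $U_1$, part (iii) also shows that $\sigma[x]=[\sigma(x)]$ defines an action of $\Sigma$ by automorphisms on $U_1(\tC)$, $U_1(D)$ and $U_1(C)$. The maps $\iota$ and $\rho$ are equivariant. All orbits in $U_1(C)$ are finite, because $G$ has only finitely many words of each length.

Choose a finite generating set $R\subseteq\tC$ of $\tG$ that meets every class in $\tC$ and is closed under the powers coming from $\Sigma$. Put
$$h_0=\prod_{t\in R}e_t,\qquad h=h_0^2.$$

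\begin{lemma}\label{baire}
Let $x,y\in M_1(\tC)$.
\begin{enumerate}[(i)]
\item The word $h$ is fixed by $\Sigma$.
\item Every element of $U_1(\tC)$ is the class of a word times a power of $[h]^{-1}$. Moreover, $[x]=[y]$ if and only if $xh^N=yh^N$ for some $N$.
\item If the $\Sigma$-orbit of $[x]$ is finite, then so is the $\Sigma$-orbit of the word $xh^N$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{galois}, the word $\sigma(h_0)$ is generating and is a product of conjugates of the $e_t$, one for each $t\in R$. So Lemma \ref{moves}(ii) gives $\sigma(h_0)w=h_0w$ for every generating word $w$. Using \eqref{product} we get $\sigma(h)=\sigma(h_0)^2=h_0\sigma(h_0)=h_0^2$.

(ii) It is enough to show that every word $m=(t_1,\ldots,t_r)$ in $M_1(\tC)$ divides a power of $h$. Since the $e_t$ are central, $m$ divides $e_{t_1}\cdots e_{t_r}$. In the word $e_{t_1}\cdots e_{t_r}h$ we may replace each $t_i$ by a conjugate in $R$, by Lemma \ref{moves}(ii). The result divides $h^{r+1}$.

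(iii) For $N\geq 1$ let $\Sigma_N$ be the stabilizer of $xh^N$. It is a closed subgroup of $\Sigma$. By (i) and \eqref{product}, $\sigma(xh^N)=\sigma(x)h^N$. Hence the $\Sigma_N$ form an increasing chain, and by (ii) their union is the stabilizer of $[x]$. This stabilizer has finite index, so the compact group $\Sigma$ is covered by countably many cosets of the groups $\Sigma_N$. By Baire's theorem some $\Sigma_N$ is open, and then so are all later ones.
\end{proof}

\section{Unobstructed components}

In this section we find a Galois invariant subgroup of $U_1(\tC)$ that contains exactly one lift of each unobstructed class. We start with what is known at level $0$.

A central extension of a group $H$ with kernel $A$ determines a homomorphism $H_2(H)\longrightarrow A$, where homology has integer coefficients. It sends the class of a relation $\prod[a_i,b_i]=1$ to the product of the commutators of lifts of the $a_i$ and $b_i$. Its image is the intersection of $A$ with the derived subgroup of the extension. We write $a\wedge b$ for the class of a relation $[a,b]=1$.

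\begin{theo}[\cite{Wo}; cf. \cite{FV}]\label{stable}
Let $U_0(C)$ be the group of elements of degree $0$ in $U_1(C)$.
\begin{enumerate}[(i)]
\item The map $H_2(G)\longrightarrow U_1(C)$ has image $U_0(C)$. Its kernel is generated by the classes $t\wedge c$ with $t\in C$ and $c\in C_G(t)$.
\item If all coordinates of $\deg u$ are large enough, then $u\in U_1(C)$ is the class of exactly one generating word.
\end{enumerate}
\end{theo}

Let $E$ be a central extension of $G$ by a finite $p$-group. Sending each letter to its lift of order prime to $p$ defines a homomorphism $\lambda_E:U(C)\longrightarrow E$. We call $u\in U_1(C)$ \emph{unobstructed} if $\lambda_E(u)=1$ for all $E$. This agrees with the definition for components. A lift $\tG\longrightarrow E$ takes elements of $\tC$ to elements of order prime to $p$. Therefore
\begin{equation}\label{necessary}
\text{every element of $\rho(U_1(\tC))$ is unobstructed.}
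\end{equation}

For each prime $\ell\neq p$ fix a Sylow $\ell$-subgroup $Q_\ell$ of $\tG$, and identify it with its image in $G$. Let $F_D\leq U_1(D)$ be generated by the classes of those tuples of product $1$ whose entries all lie in one cyclic $p'$-subgroup or in one of the groups $Q_\ell$. Put
$$F=\iota^{-1}(F_D)\leq U_1(\tC).$$
Both groups are $\Sigma$-invariant by Proposition \ref{galois}(i). Restricting the central extension $U(\tC)$ to $Q_\ell$ gives a homomorphism $\theta_\ell:H_2(Q_\ell)\longrightarrow U_1(\tC)$. Let $\Theta$ be the product of the images of the $\theta_\ell$.

The proof of the next lemma adapts the transfer computation used for the focal subgroup theorem.

\begin{lemma}\label{transfer}
Let $Q=Q_\ell$, and let $V\leq U(D)$ be generated by the letters $(t)$ with $1\neq t\in Q$. If $y\in V$ has $\pi(y)=1$ and $\deg y=0$, then $y$ lies in the image of $\iota\theta_\ell$.
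\end{lemma}

\begin{proof}
As $V$ is a central extension of $Q$, it suffices to show that $y\in V'$. Write $V/V'$ additively. Let $f(t)\in V/V'$ be the image of $(t)$, and put $f(1)=0$. Then $f$ is constant on the conjugacy classes of $Q$. For $g\in G$ define
$$\delta_g(t)=f(t^g)-f(t),\qquad t\in Q\cap Q^{g^{-1}}.$$
Conjugation by $g$ on this subgroup is induced by an element of $\tG$, and $\tG$ fixes the central elements $(t)(t')(tt')^{-1}$. Hence $\delta_g$ is a homomorphism.

For $t\in Q$ let the cosets $Qg_i$ represent the orbits of $\langle t\rangle$ on $Q\backslash G$, and let $n_i$ be the lengths of these orbits. Put
$$\varphi(t)=\sum_i f(g_it^{n_i}g_i^{-1})-\sum_i f(t^{n_i}).$$
By the evaluation formula for the transfer, the orbits inside a double coset $QgQ$ contribute the value of $\delta_{g^{-1}}$ on the transfer of $t$ from $Q$ to $Q\cap Q^g$. So $\varphi:Q\longrightarrow V/V'$ is a homomorphism.

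If $t$ and $t^g$ both lie in $Q$, the first sum is the same for both of them. Therefore
$$\varphi(t)-\varphi(t^g)=\sum_i\delta_g(t^{n_i})=[G:Q]\,\delta_g(t).$$
Let $m$ be an inverse of $[G:Q]$ modulo $|Q|$. Then $f+m\varphi$ takes equal values on $G$-conjugate elements of $Q$.

Now write $y=\prod_j(t_j)^{\epsilon_j}$ with $t_j\in Q$. Since $\deg y=0$, we have $\sum_j\epsilon_j(f+m\varphi)(t_j)=0$. Since $\pi(y)=1$, we have $\sum_j\epsilon_j\varphi(t_j)=0$. So $\sum_j\epsilon_jf(t_j)=0$, that is, $y\in V'$.
\end{proof}

\begin{lemma}\label{degree zero}
The elements of degree $0$ in $F$ are exactly the elements of $\Theta$.
\end{lemma}

\begin{proof}
An element in the image of $\theta_\ell$ is a product of commutators, so it has degree $0$. Its image under $\iota$ can be computed with the one-letter lifts of the elements of $Q_\ell$, so it lies in $F_D$. Thus $\Theta\leq F$.

Next we show that $T\leq\Theta$. Let $t\in D$ have order $n$. The homomorphism $c\longmapsto\{t,c\}$ on $C_{\tG}(t)$ kills $n$-th powers, and every element of the pro-$p$ group $C_P(t)$ is an $n$-th power in $C_P(t)$. So it factors through the finite group $C_{\tG}(t)/C_P(t)$. Its image has order prime to $p$, and is therefore generated by the $\{t,c\}$ with $c$ an $\ell$-element for some $\ell\neq p$. For such $c$ we have $\{t,c\}=\{t_\ell,c\}$. This lies in $\Theta$, since $\langle t_\ell,c\rangle$ is conjugate into $Q_\ell$.

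By Proposition \ref{comparison}, it remains to show that every $y\in F_D$ of degree $0$ lies in $\iota(\Theta)$. For $t\in D$ whose order is not a prime power put
$$r_t=(t)^{-1}\prod_{\ell}(t_\ell)\in F_D,$$
the product being over the primes dividing the order of $t$. This element depends only on the class of $t$. Commuting elements of $\tG$ give commuting letters. So the class of a tuple of product $1$ in a cyclic group is a product of elements $r_t^{-1}$ and classes of tuples of product $1$ in cyclic groups of prime power order. The latter can be conjugated into the groups $Q_\ell$. Hence
$$y=\prod_t r_t^{m_t}\prod_\ell y_\ell,$$
where $t$ runs over class representatives, $\pi(y_\ell)=1$, and $y_\ell$ is a product of letters from $Q_\ell$ and their inverses. Comparing degrees gives $m_t=0$ for all $t$, and then $\deg y_\ell=0$ for all $\ell$. Now apply Lemma \ref{transfer}.
\end{proof}

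\begin{prop}\label{section}
The map $\rho$ is a $\Sigma$-equivariant isomorphism from $F$ onto the group of unobstructed elements of $U_1(C)$.
\end{prop}

\begin{proof}
\emph{Injectivity.} As $\rho$ preserves degrees, by Lemma \ref{degree zero} it suffices to show that $\rho$ is injective on the image of each $\theta_\ell$. Put $Q=Q_\ell$. By the Cartan--Eilenberg theorem \cite[Chapter XII]{CE}, the $\ell$-part of $H_2(G)$ is the quotient of $H_2(Q)$ obtained by identifying the two maps $H_2(Q\cap Q^{g^{-1}})\longrightarrow H_2(Q)$ given by inclusion and by conjugation, for all $g\in G$. These conjugations are induced by elements of $\tG$, and $\tG$ acts trivially on $U_1(\tC)$. So $\theta_\ell$ factors through the $\ell$-part of $H_2(G)$.

By Theorem \ref{stable}(i), we must check that the resulting map kills $t_\ell\wedge c_\ell$ for $t\in C$ and $c\in C_G(t)$. Lift the abelian $p'$-group $\langle t,c_\ell\rangle$ to $\tG$ and conjugate its $\ell$-part into $Q$. The image in question is then $\{t_\ell,c_\ell\}=\{t,c_\ell\}$, which is trivial because $t\in\tC$.

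\medskip
\emph{Degrees.} Let $A$ be the quotient of the free abelian group on the classes in $D$ by $\deg F_D$. We claim that the natural map $A\longrightarrow G/G'$ is injective. Write $\bar t$ for the image in $A$ of the class of $t$, and put $\bar 1=0$. The elements $r_t$ show that $\bar t=\sum_\ell\bar t_\ell$. The map $t\longmapsto\bar t$ is a homomorphism on each $Q_\ell$. So $A$ is a finite group whose $\ell$-part is the image of $Q_\ell$. This homomorphism takes equal values on $G$-conjugate elements, and so by the focal subgroup theorem it kills $Q_\ell\cap G'$. The claim follows.

Now let $u\in U_1(C)$. The vector $\deg u$ has trivial image in $G/G'$, so it is the degree of an element of $F_D$. By Proposition \ref{comparison} this element is in the image of $\iota$. Thus $\deg u=\deg v$ for some $v\in F$.

\medskip
\emph{The image.} By \eqref{necessary}, all elements of $\rho(F)$ are unobstructed. Conversely, let $u$ be unobstructed and choose $v$ as above. Then $z=u\rho(v)^{-1}$ is an unobstructed element of the finite group $U_0(C)$.

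Let $L\leq U_1(C)$ be generated by the $[e_t]$, $t\in C$. There is one generator for each class, and their degrees are linearly independent. So $L$ has finite index in $U_1(C)$ and $L\cap U_0(C)=1$. Let $B/L$ be the $p'$-part of $U_1(C)/L$. Then $E=U(C)/B$ is a central extension of $G$ by a finite $p$-group. The letters have order prime to $p$ in $E$, so $\lambda_E$ is the quotient map. Hence $z\in B$, and the order of $z$ is prime to $p$. By Theorem \ref{stable}(i) the $p'$-part of $U_0(C)$ is $\rho(\Theta)$. Therefore $u\in\rho(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{necessary}. We prove that (iii) implies (i).

Let $t_1,\ldots,t_s$ represent the classes in $\tC$. For a vector $m$ of non-negative integers put $e^m=e_{t_1}^{m_1}\cdots e_{t_s}^{m_s}$. By Proposition \ref{section} and its proof, all $\Sigma$-orbits in $F$ are finite, and the $[e_{t_j}]$ generate a subgroup of finite index in $F$. This subgroup contains $[h]$. So, by Lemma \ref{baire}, each of its cosets contains the class of a generating word with finite $\Sigma$-orbit. Choose one such word for each coset, and let $\calX$ be the union of their orbits. It is a finite set.

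Call a word \emph{standard} if it equals $xe^m$ with $x\in\calX$. By \eqref{product}, Proposition \ref{galois} and Lemma \ref{moves}(ii), $\Sigma$ permutes the standard words. Every element of $F$ whose degree has large enough coordinates is the class of a standard word.

We claim that, if the coordinates are large enough, this standard word is unique. Suppose that $[xe^m]=[x'e^{m'}]$, and let $\mu$ be the coordinatewise minimum of $m$ and $m'$. The difference $m-m'$ is determined by $\deg x$ and $\deg x'$. So the pair $(xe^{m-\mu},x'e^{m'-\mu})$ belongs to a fixed finite list, and its two members have the same class. By Lemma \ref{baire}(ii) there is $N$, depending only on $\calX$, with
$$xe^{m-\mu}h^N=x'e^{m'-\mu}h^N.$$
If the coordinates of the degree are large, then so are those of $\mu$. By Lemma \ref{moves}(ii) there is then a vector $\nu$ such that $we^\mu=wh^Ne^\nu$ for every generating word $w$. Multiplying the displayed equation by $e^\nu$ gives $xe^m=x'e^{m'}$, as claimed.

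Choose $n_0$ so that these statements and Theorem \ref{stable}(ii) apply when all coordinates are at least $n_0$. Let $\calH$ be unobstructed and defined over $K$, and let $u\in U_1(C)$ be its class. Then $\Gal(K)\leq\Sigma$ by Proposition \ref{galois}(ii), and $\Gal(K)$ fixes $u$. By Proposition \ref{section}, $u$ has a unique lift $v\in F$, which is also fixed by $\Gal(K)$. Let $y$ be the standard word with $[y]=v$. By uniqueness $\Gal(K)$ fixes $y$, so $y$ is a component branch defined over $K$. Its image at level $0$ is a generating word of class $u$, which is $\calH$ by Theorem \ref{stable}(ii).
\end{proof}

\section{Conjecture \ref{fried} over $\Q$}

Being unobstructed imposes no condition on central extensions with kernel of order prime to $p$. Having a g-$p'$ cusp can impose one. We use the spin lifting invariant of Fried and Serre (cf. \cite{BF}).

\begin{proof}[Proof of Theorem \ref{rational}]
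Let $C$ be the set of elements of order $q$ in $G=\PSL_2(q)$. The group $G$ is perfect and $H_2(G)$ has order $2$. So every central extension of $G$ by a $p$-group splits, and all elements of $U_1(C)$ are unobstructed.

Sending each letter to its lift of order $q$ defines a homomorphism $\lambda:U(C)\longrightarrow\SL_2(q)$. Let $z\in U_0(C)$ be the commutator of lifts of two generators of a four-group in $G$. The preimage of the four-group in $\SL_2(q)$ is quaternion, so $\lambda(z)=-1$. By Theorem \ref{stable}(i), $U_0(C)=\{1,z\}$. Hence $z$ is fixed by $\Sigma=\Gal(\Q)$.

Take $t\in C$ and a quadratic non-residue $\nu$ modulo $q$, so that $t$ and $t^\nu$ represent the two classes in $C$. Put
$$y_1=[(t,t^2,\ldots,t^{q-1})],\qquad y_2=[e_te_{t^\nu}].$$
Both elements are fixed by $\Gal(\Q)$, by Proposition \ref{galois}(i) and (ii), and both are killed by $\lambda$. Each class has multiplicity $(q-1)/2$ in $y_1$ and $q$ in $y_2$. Write $n=a(q-1)/2+bq$ with integers $a,b$, and put $u=zy_1^ay_2^b$. Then $u$ has degree $(n,n)$, it is fixed by $\Gal(\Q)$, and $\lambda(u)=-1$.

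For large $n$, Theorem \ref{stable}(ii) shows that $u$ is the class of a unique component $\calH$ of level $0$, which is therefore defined over $\Q$. By Theorem \ref{criterion}, $\calH$ lies under a component branch defined over $\Q$.

It remains to show that $\lambda$ is trivial on every g-$p'$ tuple with entries in $C$. Two distinct Sylow $q$-subgroups generate $G$, and $p$ divides $|G|$. So a $p'$-subgroup generated by elements of order $1$ or $q$ has order $1$ or $q$. By induction, all entries that appear in the reduction of a g-$p'$ tuple have order $1$ or $q$, and each step merges entries from one subgroup of order $q$. On such a subgroup, taking the lift of odd order is a homomorphism. So the product of the lifts does not change during the reduction, and at the end it is $1$. Since $\lambda(u)=-1$, the component $\calH$ has no g-$p'$ cusp.
\end{proof}

\begin{rem}\label{two}
For $p=2$ take $G=A_6$ and let $C$ consist of the elements of order $5$. Let $z\in U_0(C)$ be the commutator of lifts of two generators of a Sylow $3$-subgroup. Then $z^3=1$, so $z$ is unobstructed. Its image in the triple cover $3.A_6$ is non-trivial, because the Sylow $3$-subgroups of $3.A_6$ are non-abelian. Multiplying $z$ by large powers of the $[e_t]$ gives a component which, by Theorem \ref{criterion}, lies under a branch defined over a number field. A subgroup of $A_6$ of odd order divisible by $5$ has order $5$. So the last paragraph of the proof above, with $3.A_6$ in place of $\SL_2(q)$, shows that this component has no g-$2'$ cusp.
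\end{rem}

\end{document}
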